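\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\go}{\overset{\rightarrow}{\bullet}}
\newcommand{\come}{\overset{\leftarrow}{\bullet}}
\newcommand{\stay}{\dot{\bullet}}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\tr}{tr}

\title{A maximal universal statistic for three-speed annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haslegrave and Tournier proved that in symmetric three-speed ballistic annihilation with randomly shuffled interdistances, the law of the skyline, which records the survivors and the outermost collisions, does not depend on the interdistances. We construct a forest that contains the skyline, involves the collisions at every depth, and has the same property. This is optimal, in that no strictly finer statistic is universal. The proof is bijective. It applies to every local and mirror-symmetric way of timing the annihilations, and it couples the infinite ballistic systems for all interdistance laws at once. For asymmetric three-speed systems, we show that one algebraic relation between the left and right arrival laws remains universal, and that no further relation constrains the law of the skyline. Finally, we prove the three monotonicity conjectures of Haslegrave and Tournier.
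\end{abstract}

\maketitle

\section{Introduction}

In ballistic annihilation, particles travel along the line at constant velocities and destroy one another in pairs when they meet. The model goes back to Elskens and Frisch~\cite{EF}. Its most studied version has independent velocities, equal to $0$ with probability $p$ and to each of $\pm1$ with probability $\frac{1-p}2$. Physicists predicted~\cite{DRFP,KRL} that static particles can survive if and only if $p>1/4$, and this was proved by Haslegrave, Sidoravicius and Tournier~\cite{HST}.

The initial distances decide which particles meet. Nevertheless, it was found in~\cite{HST} that the index $A$ of the first particle to reach the origin has the same law for all i.i.d.\ interdistances. This recalls the theorem of Broutin and Marckert~\cite{BM} on the number of survivors in the bullet problem. The universality of $A$ was later extended to coalescing systems by Cruzado Padr\'o, Junge and Reeves~\cite{CJR}. For the original model, the strongest result we know of is the main theorem of Haslegrave and Tournier~\cite{HT}: if $n$ given interdistances are shuffled uniformly, then the law of the \emph{skyline} does not depend on their values. They give one proof by induction, and another by moving the interdistances across the hyperplanes on which triple collisions occur.

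The skyline describes only the top layer of the space-time picture, whereas the law of the full pairing is not universal~\cite{HST,HT}. One is led to ask how far below the top layer universality extends, and what causes it. We answer both questions by encoding a configuration as a forest of directed trees, with one edge for each interdistance inside a block of the skyline. For any given interdistances, every forest arises from exactly one configuration. Hence the forest has a universal law, and nothing can be added to it. The argument does not even require the motion to be ballistic.

We then turn to two matters left open in~\cite{HT}. The first is whether some form of universality persists in asymmetric systems, whose phases were studied by Junge and Lyu~\cite{JL}. We settle this for the skyline. The second consists of three conjectures on how the law of $A$ varies with $p$, which we prove.

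Our bijection builds on the renewal decomposition and the reflection about a contested static particle used in~\cite{HST,HT}. Its inverse resembles the heavy-path decomposition of Sleator and Tarjan~\cite{SlT}, and the vocabulary comes from train tracks~\cite{PH}. Trees of a different kind were used for two speeds in~\cite{KZ}, and for bounding the critical value in~\cite{BGJ}.

\section{Definitions and statements}

\subsection{Fixed and random lengths}
A \emph{word} is a nonempty finite sequence of particles, in which consecutive particles are separated by \emph{gaps} bearing distinct labels. Each particle is right-moving ($\go$), static ($\stay$) or left-moving ($\come$), and $v_i\in\{+1,0,-1\}$ denotes the velocity of the $i$th one. Each static particle has a \emph{spin}, which designates one of its two sides. We write $w[i,j]$ for the subword from particle $i$ to particle $j$, and $w\,e\,w'$ for the concatenation of two words through a gap labelled $e$. The \emph{mirror image} $\overline w$ is obtained by reversing the order, the velocities and the spins.

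Let $\mathcal W_n$ be the set of words with $n$ particles and labels in $\{1,\dots,n\}$. A word in $\mathcal W_n$ with $k$ static particles is given probability
\begin{equation}\label{eq:weight}
\frac1{n!}\Bigl(\frac{1-p}2\Bigr)^{n-k}\Bigl(\frac p2\Bigr)^k.
\end{equation}
Given $\ell\in(0,\infty)^n$, the gap labelled $e$ has length $\ell_e$, and the unused label gives the distance from $0$ to the first particle. Particles move at their velocities and annihilate when they meet. In a triple collision, the static particle annihilates with the particle coming from the side designated by its spin, and the third particle continues. This is the \emph{fixed lengths} model of~\cite{HT}.

In the \emph{random lengths} model there are infinitely many particles, starting at $x_i=\ell_1+\dots+\ell_i$, where the $\ell_i$ are i.i.d.\ with a law $m$ on $(0,\infty)$. Velocities and spins are independent as above. We let $A$ be the index of the first particle to reach $0$, with $A=\infty$ if there is none, and set $p_n=\PP(A=n)$.

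\subsection{Annihilation rules}
Two living particles are \emph{neighbours} if all particles between them are dead. Particles $i<j$ \emph{approach} each other if $v_i>v_j$.

\begin{definition}
Let $\tau$ be a positive function on words. A word $w$ evolves under $\tau$ as follows. Approaching neighbours $i<j$ annihilate at time $\tau(w[i,j])$ if both are still alive. If a static particle is due to annihilate on both sides at once, its spin chooses the side. We call $\tau$ a \emph{rule} if it is
\begin{itemize}
\item \emph{causal}: whenever approaching particles $i<j$ become neighbours, they do so strictly before time $\tau(w[i,j])$;
\item \emph{symmetric}: $\tau(\overline w)=\tau(w)$ for all $w$.
\end{itemize}
The \emph{pairing} of $w$ is the set of pairs that annihilate.
\end{definition}

Ballistic motion with lengths $\ell$ is a rule: for approaching particles, $\tau(w[i,j])$ is the total length of the gaps of $w[i,j]$ divided by $v_i-v_j$. Random rules, independent of the word, are covered by conditioning. For instance, each pair of approaching neighbours may annihilate at rate $1$. To obtain this, take independent exponential variables $E_I$ indexed by sets of labels. For $w$ with label set $I$, let $\tau(w)$ be $E_I$ plus the time of the last annihilation (or $0$ if there is none) in the word $w$ deprived of its two end particles.

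\subsection{Blocks and skyline}
Fix a rule. A word, run on its own, is called
\begin{itemize}
\item an \emph{L-block} if its last particle is left-moving and is the only survivor;
\item an \emph{R-block} if its first particle is right-moving and is the only survivor;
\item \emph{closed} if its first and last particles annihilate each other;
\item a \emph{pyramid} if it is closed and both end particles are moving.
\end{itemize}
Every word factors uniquely into some L-blocks, followed by some closed words and single static particles, followed by some R-blocks (Lemma~\ref{lem:blocks} below). The \emph{shape} of a factor is its type, where closed words are divided into three types by their end velocities. The list of the sizes and shapes of the factors is the \emph{skyline} of~\cite{HT}.

\subsection{Tracks and the forest}

\begin{definition}
A \emph{track} is a finite tree with at least one edge, whose edges are directed and labelled, and whose vertices are of three kinds:
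\begin{itemize}
\item \emph{leaves}, of degree $1$;
\item \emph{joints}, with one incoming and one outgoing edge. Each joint \emph{carries} a further track, the total number of edges at all levels being finite;
\item \emph{switches}, with either one incoming and two outgoing edges (a \emph{diverging} switch) or the opposite (a \emph{converging} switch). The two edges with the same direction are the \emph{arms} and the third is the \emph{trunk}. One of the arms is marked as \emph{preferred}.
\end{itemize}
All labels, at all levels, are distinct. A \emph{planted track} is a track with a distinguished leaf, the \emph{root}, whose edge is outgoing.
\end{definition}

The \emph{reversal} $t^*$ of $t$ is obtained by reversing all edges at all levels. If $e$ is an arm of a switch $x$, the \emph{branch} of $(x,e)$ is the planted track formed by $e$ and everything beyond it. It is rooted at $x$, and is reversed if necessary so that $e$ is outgoing.

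We now define, by induction on the number of particles, a planted track $\pl(e\Lambda)$ for each L-block $\Lambda$ preceded by a gap $e$, and a track $\tr(\Pi)$ for each pyramid $\Pi$. Write
\begin{equation}\label{eq:spine}
e\Lambda=e_0\,B_1\,e_1\cdots B_k\,e_k\come\qquad(k\ge0),
\end{equation}
where the $B_i$ are the closed words delimited by the outermost annihilating pairs. Then $\pl(e\Lambda)$ consists of a directed path $e_0,\dots,e_k$ from the root to a leaf, called the \emph{spine}, in which the vertex between $e_{i-1}$ and $e_i$ represents $B_i$ as follows.
\begin{enumerate}[(i)]
\item If $B_i$ is a pyramid, it is a joint carrying $\tr(B_i)$.
\item If $B_i=R\,f\,s$ with $s$ static, it is a diverging switch with trunk $e_{i-1}$ and arms $f,e_i$. The branch of $f$ is $\pl(f\overline R)$.
\item If $B_i=s\,f\,\Lambda'$ with $s$ static, it is a converging switch with trunk $e_i$ and arms $e_{i-1},f$. The branch of $f$ is $\pl(f\Lambda')$, which is thus attached in reversed form.
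\end{enumerate}
Here $R$ is an R-block and $\Lambda'$ an L-block, by Lemma~\ref{lem:blocks}. In (ii) and (iii) the arms are the two gaps adjacent to $s$, and the preferred arm is the one designated by the spin. For a pyramid $\Pi=\go e\Lambda$, we let $\tr(\Pi)$ be $\pl(e\Lambda)$ with the root regarded as an ordinary leaf. \emph{The spine is not recorded in either object.}

\begin{definition}
The \emph{forest} $\Phi(w)$ consists of the list of shapes of the factors of $w$, the labels of the gaps between factors, and the following data for each factor:
\begin{itemize}
\item $\pl(\circ\Lambda)$ for an L-block $\Lambda$ or an R-block $\overline\Lambda$, where $\circ$ is a dummy label;
\item $\tr(\Pi)$ for a pyramid $\Pi$;
\item $\pl(e\Lambda)$ and the spin of $s$, for a closed word $s\,e\,\Lambda$ or $\overline\Lambda\,e\,s$ with $s$ static;
\item the spin, for a single static particle.
\end{itemize}
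The \emph{unlabelled forest} is obtained by erasing all labels.
\end{definition}

The forest is computed from the word and its pairing, with no other reference to the rule. Moving particles correspond to the leaves other than roots, and static particles correspond to the switches and the listed spins. In particular, the unlabelled forest determines the skyline.

Let $\mathcal F_n$ be the set of all lists of this form, with \emph{arbitrary} tracks and spins, that have their L-blocks first and their R-blocks last, account for $n$ particles, and use distinct labels from $\{1,\dots,n\}$ apart from the dummies. This set does not depend on the rule.

\subsection{Main results and organization of the paper}
An \emph{observable} is a function of the word and its pairing. It is \emph{universal} if its law under ballistic motion is the same for all $\ell\in(0,\infty)^n$.

\begin{theorem}\label{thm:main}
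Let $n\ge1$ and $p\in[0,1]$.
\begin{enumerate}[a)]
\item For every rule, $\Phi$ is a bijection from $\mathcal W_n$ onto $\mathcal F_n$. A forest with $k$ static particles therefore has probability~\eqref{eq:weight}, whatever the rule. In particular, $\Phi$ is universal.
\item No strictly finer observable is universal: if $(\Phi,\Psi)$ is universal, then there is a function $\psi$ such that $\Psi=\psi(\Phi)$ almost surely, for every $\ell$. Moreover, every universal observable has the same law as some function of $\Phi$.
\item Among observables that ignore the labels, the statements of b) hold for the unlabelled forest.
\end{enumerate}
\end{theorem}

Theorem~1 of~\cite{HT} follows by taking ballistic rules and keeping only the sizes and shapes. As an example of the extra information, let $\mathcal H$ be the family of label sets of the subwords $w[i,j]$, over all \emph{head-on} annihilations, that is, those between two moving particles $i<j$.

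\begin{corollary}\label{cor:headon}
The joint law of the skyline and $\mathcal H$ is the same for all rules. In particular, so is the joint law of the nesting order of all head-on annihilations and the numbers of particles that they enclose.
\end{corollary}

The couplings in~\cite{HT} relate nearby length vectors in a finite system, and it is noted there that they do not extend to the infinite system. The forest provides a coupling that does. It also exhibits $1/4$ as the critical point of a branching process.

\begin{corollary}\label{cor:infinite}
Consider ballistic annihilation with random lengths.
\begin{enumerate}[a)]
\item The systems for all laws $m$ can be built on one probability space so that each of them almost surely has one and the same unlabelled forest, and hence the same skyline. Given this forest, the lengths of its edges and separating gaps are i.i.d.\ with law $m$.
\item Let $p\le1/4$. Take the planted track of the first $A$ particles, and delete its root and the tracks carried by its joints. The result is a Galton--Watson tree in which a vertex has $0$, $1$ or $2$ children with probabilities $\frac{1-p}2$, $\frac12-p$ and $\frac{3p}2$. The mean offspring is $\frac12+2p$.
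\end{enumerate}
\end{corollary}

Next consider a general three-speed system with random lengths. After an affine change, the velocities are $1$, $0$ and $-\kappa$, where $\kappa>0$, with positive probabilities $a$, $p$ and $b$. Let $F(z)$, $G(z)$ and $H(z)$ be the series whose $n$th coefficients are the probabilities that the first $n$ particles form an L-block, an R-block and a pyramid, respectively. The fate of a left-moving particle depends only on the particles to its left, so $F(z)=\sum_n p_nz^n$.

\begin{theorem}\label{thm:asym}
\begin{enumerate}[a)]
\item For all $a,b,\kappa$ and $m$,
\begin{equation}\label{eq:curve}
(F+G)\bigl(1-pz(F+G)\bigr)=z(1+FG)(1-p-pFG),
\end{equation}
and $H=FG\bigl(1-pz(F+G)\bigr)/(1+FG)$. Every skyline probability is consequently a polynomial in $p,p_1,p_3,\dots$ whose coefficients do not depend on $a,b,\kappa$ or $m$.
\item Fix $a,p,b,\kappa$. Set $n_0=3$ if $\kappa\ne1$, and $n_0=5$ if $\kappa=1$ and $a\neq b$. For $n<n_0$, $p_n$ does not depend on $m$. For each odd $N\ge n_0$, the vectors $(p_{n_0},p_{n_0+2},\dots,p_N)$ obtained from finitely supported laws $m$ form a set with nonempty interior.
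\end{enumerate}
\end{theorem}

Thus the skyline has a universal law precisely in the symmetric case. In every other case, no nonzero polynomial in $p_{n_0},p_{n_0+2},\dots$ vanishes for all $m$.

Our last result proves Conjectures 1, 2 and 3 of~\cite{HT}, in that order.

\begin{theorem}\label{thm:mono}
In the symmetric model, as functions of $p$:
\begin{enumerate}[a)]
\item for odd $n$, $p_n$ is strictly decreasing on $[1/4,1]$;
\item for $n\ge1$, $\PP(A\le n)$ is strictly decreasing on $[0,1]$;
\item for odd $n\ge3$, the polynomial $\frac2{1-p}p_n$ is strictly increasing on $[0,1/4]$ and strictly decreasing on $[1/4,1]$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}, Theorem~\ref{thm:asym} in Section~\ref{sec:asym}, and Theorem~\ref{thm:mono} in Section~\ref{sec:mono}.

\section{Universality of the forest -- Proof of the main results}\label{sec:proof}

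We first describe how blocks fit together. For ballistic motion, these facts are essentially the renewal properties used in~\cite{HST,HT}. Their proof does not use the symmetry of $\tau$, and the mirror statements hold for the same reasons.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}[a)]
\item For $s$ static, the word $s\,e\,\Lambda$ is closed if and only if $\Lambda$ is an L-block.
\item A word is a pyramid if and only if deleting its first particle leaves an L-block and deleting its last particle leaves an R-block.
\item The L-blocks with more than one particle are exactly the words $B\,e\,\Lambda$, with $B$ closed and $\Lambda$ an L-block, that satisfy the following condition:
\begin{itemize}
\item[$(*)$] if $B$ ends with a static particle $s$, then either $\tau(B)<\tau(s\,e\,\Lambda)$, or these times are equal and the spin of $s$ designates the left side.
\end{itemize}
\item Every word is a concatenation of L-blocks, then closed words and single static particles, then R-blocks.
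\end{enumerate}
In any factorization as in c) or d), no annihilation involves two different factors, and the factorization is unique.
\end{lemma}

\begin{proof}
We use two observations. The first is \emph{locality}: a subword evolves as it would on its own, strictly before the first time at which one of its particles annihilates with an outside particle. This follows by induction over the annihilation times. The second is that a left-moving particle survives if it ever becomes the leftmost living particle. In an L-block, this can therefore happen only to the last particle.

a) If $s\,e\,\Lambda$ is closed, its last particle is left-moving, and by causality the inner particles die strictly before the ends. So $\Lambda$ is an L-block by locality. Conversely, if $\Lambda$ is an L-block, the two observations show that $s$ can annihilate only with the last particle, and that these two become neighbours.

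b) Necessity is proved as in a). For sufficiency, suppose that an end particle annihilates with an inner one. Consider the earliest such event, and say that it involves the first particle. Deleting the last particle changes nothing before that time, and can only remove a competitor at that time. So the first particle also dies in the R-block, which is absurd. Hence the inner particles evolve on their own, as they do within the L-block. They all die, and then the ends annihilate.

c) Let $B$ be closed and $\Lambda$ an L-block. On its own, $B$ keeps its last particle until it vanishes at time $\tau(B)$. A first annihilation between $B$ and $\Lambda$ must involve this particle, which must then be a static particle $s$. By the second observation its partner is the last particle of $\Lambda$. This annihilation is due at time $\tau(s\,e\,\Lambda)$, before which the rest of $\Lambda$ is dead by causality. It therefore occurs exactly when $(*)$ fails. Under $(*)$, the word $B\,e\,\Lambda$ is thus an L-block and $B$ ends at the partner of the first particle, which gives uniqueness. Conversely, cut an L-block just after the partner of its first particle. No annihilation crosses the cut, so locality gives a factorization $B\,e\,\Lambda$, and $(*)$ holds.

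d) The velocities of the survivors are nondecreasing, and no survivor lies between two partners. Cut after each left-moving survivor and before each right-moving survivor. Cut the remaining middle part into outermost pairs and static survivors. By locality this is a factorization of the required kind.

Conversely, take any such factorization and suppose that there is a first annihilation between two factors. One of the two particles is moving; say that the right one is left-moving. It is the leftmost living particle of its factor, which must therefore be an L-block. The factor on the left is then an L-block too, so its rightmost living particle is left-moving. The two particles do not approach each other, a contradiction. Hence the factors can be read from the pairing, and are unique.
\end{proof}

From now on $\tau$ is a rule. Taking mirror images exchanges cases (ii) and (iii) of the construction. By induction on the size, the vertex representing $\overline B$, with everything attached to it, is therefore the reversal of the one representing $B$, and
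\begin{equation}\label{eq:mirror}
\tr(\overline\Pi)=\tr(\Pi)^*.
\end{equation}
The heart of the proof is that the forgotten spine can always be recovered, in exactly one way.

\begin{proposition}\label{pro:bij}
For every rule, $\pl$ is a bijection from L-blocks preceded by a gap onto planted tracks, and $\tr$ is a bijection from pyramids onto tracks.
\end{proposition}

\begin{proof}
Both maps turn gaps into edges, and we use induction on the total number of edges. Let $t$ be a track, planted or not, and assume both assertions for fewer edges.

\textit{Step 1: fast and slow arms.} Let $e$ be an arm of a switch $x$ of $t$. Its branch is smaller than $t$, so it equals $\pl(e\Lambda)$ for a unique L-block $\Lambda$. Set
\[\theta(x,e)=\tau(s\,e\,\Lambda),\]
where $s$ is a static particle whose spin designates $e$ if and only if $e$ is preferred at $x$. Call the arm with the smaller value of $\theta$ \emph{fast at $x$}, choosing the preferred arm in case of equality. Call the other arm \emph{slow at $x$}. These notions are unchanged by reversing $t$.

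Suppose that the arms $f,e$ of $x$ have branches $\pl(f\overline R)$ and $\pl(e\Lambda)$. Form the word $(R\,f\,s)\,e\,\Lambda$, with the spin of $s$ designating the preferred arm. By symmetry of the rule, $\tau(R\,f\,s)=\theta(x,f)$. Hence
\begin{equation}\label{eq:fast}
(R\,f\,s)\,e\,\Lambda\ \text{ satisfies }(*)\quad\Longleftrightarrow\quad f\text{ is fast at }x.
\end{equation}

\textit{Step 2: planted tracks.} Let $t$ be planted, with root edge $e_0$ ending at a vertex $x$. If $x$ is a leaf, the only preimage is $e_0\come$. Otherwise, by Lemma~\ref{lem:blocks}\,c), preimages correspond to expressions $e_0\,B\,e_1\Lambda$ satisfying $(*)$, in which $x$ represents $B$ and $\pl(e_1\Lambda)$ is the part of $t$ starting with an outgoing edge $e_1$ of $x$. Once $e_1$ is chosen, the induction hypothesis and Lemma~\ref{lem:blocks}\,a) give exactly one closed word $B$ and one L-block $\Lambda$.

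If $x$ is a joint or a converging switch, there is one choice of $e_1$, and $(*)$ is void. If $x$ is a diverging switch there are two choices, and by~\eqref{eq:fast} condition $(*)$ holds exactly when $e_1$ is the slow arm. So $t$ has exactly one preimage.

\textit{Step 3: pyramids correspond to slow paths.} Now let $t$ be unplanted. Consider a directed path $e_0,\dots,e_k$ from a leaf to a leaf. At each of its switches, it uses the trunk and one arm. Call it a \emph{slow path} if this is always the slow arm. By induction, the inner vertices of any directed leaf-to-leaf path represent uniquely determined closed words $B_1,\dots,B_k$. The only possible preimage of $t$ with this path as its spine is thus
\[\Pi=\go e_0\,B_1\,e_1\cdots B_k\,e_k\come.\]
Apply Lemma~\ref{lem:blocks}\,c) and~\eqref{eq:fast} to $B_k,B_{k-1},\dots,B_1$ in turn. We find that $B_1e_1\cdots B_ke_k\come$ is an L-block with outermost closed words $B_1,\dots,B_k$ if and only if the path uses the slow arm at each of its diverging switches. By~\eqref{eq:mirror} and the sentence preceding it, the reversed path in $t^*$ gives the word $\overline\Pi$. So $\go e_0B_1\cdots e_{k-1}B_k$ is an R-block with outermost closed words $B_1,\dots,B_k$ if and only if the path uses the slow arm at each of its converging switches. By Lemma~\ref{lem:blocks}\,b), the preimages of $t$ are in bijection with its slow paths.

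\textit{Step 4: an inequality.} Suppose that a path in the tree $t$ joins distinct switches $x$ and $y$, starting with an arm $e$ of $x$ and ending with an arm $f$ of $y$. Let $f'$ be the other arm of $y$. We claim that
\begin{equation}\label{eq:mono}
\theta(y,f')<\theta(x,e).
\end{equation}
Write the branch of $(x,e)$ as $\pl(e\Lambda)$. By the recursive construction, its switch $y$ represents a subword $s'\,g\,\Lambda'$ of $\Lambda$, or a subword that is the mirror image of such a word, whose ends annihilate each other in $\Lambda$. Here $g$ is an arm of $y$ with branch $\pl(g\Lambda')$, and this branch does not contain the root. Hence $g\neq f$, so $g=f'$, and the annihilation takes place at time $\theta(y,f')$. In the word $s\,e\,\Lambda$, the ends cannot become neighbours before this time. Causality gives~\eqref{eq:mono}.

\textit{Step 5: there is exactly one slow path.} Ignore the carried tracks, and let $q$ be the number of switches of $t$. Then $t$ has $q+2$ leaves. At each switch, detach the end of the fast arm. Each switch keeps one incoming and one outgoing edge, so the tree falls into $q+1$ directed paths. Their endpoints are the $q+2$ leaves and the $q$ detached ends. The slow paths are the pieces with no detached end.

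No piece has two detached ends. Indeed, suppose that a piece ends with a fast arm $e$ of $x$ and a fast arm $f$ of $y$, and let $e',f'$ be the corresponding slow arms. Using~\eqref{eq:mono} in both directions, we would get
\[\theta(y,f')<\theta(x,e)\le\theta(x,e')<\theta(y,f)\le\theta(y,f').\]
So exactly $q$ of the $q+1$ pieces have a detached end, and exactly one is a slow path.
\end{proof}

For ballistic motion, $\theta(x,e)$ is the total length of the branch, including its carried tracks. The spine is thus the unique directed path between leaves that uses the longer branch at each of its switches.

\begin{example}
Take a diverging switch with trunk $e_1$ and arms $e_2,e_3$, joined along $e_3$ to a converging switch with arms $e_3,e_4$ and trunk $e_5$. Let $e_i$ have length $\ell_i$. Apart from ties, the pyramid with this track is
\begin{align*}
&\go e_1\go e_5\go e_4\,\stay\,e_3\,\stay\,e_2\come &&\text{if }\ell_2>\ell_3+\ell_4+\ell_5,\\
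&\go e_4\,\stay\,e_3\,\stay\,e_2\come e_1\come e_5\come &&\text{if }\ell_4>\ell_1+\ell_2+\ell_3,\\
&\go e_1\go e_2\,\stay\,e_3\,\stay\,e_4\come e_5\come &&\text{otherwise.}
\end{align*}
The two inner pairs are nested in the first two cases and lie side by side in the third.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
a) By Lemma~\ref{lem:blocks}\,d), a word amounts to an arbitrary list of factors in the prescribed order, with distinct labels. By Proposition~\ref{pro:bij} and Lemma~\ref{lem:blocks}\,a), the factors of each shape are in bijection with the data recorded for that shape. The probability~\eqref{eq:weight} depends only on the number of static particles, which is read from the forest.

b) Take $\ell^0=(1,\dots,1)$. For these lengths, $\Phi$ determines the word and hence its pairing, so any observable $\Psi$ equals $\psi(\Phi)$ for some function $\psi$. If $\Psi$ is universal, then by a) it has the law of $\psi(\Phi)$ for every $\ell$. If $(\Phi,\Psi)$ is universal, the event $\{\Psi=\psi(\Phi)\}$ has probability $1$ for every $\ell$.

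c) The rule given by $\ell^0$ ignores labels, so for this rule the bijection $\Phi$ commutes with permutations of the labels. The unlabelled forest then determines the unlabelled word and its pairing, and we conclude as in b).
\end{proof}

Maximality does not mean that every universal observable is one fixed function of $\Phi$ for all $\ell$. The initial word, for example, is not.

\begin{proof}[Proof of Corollary~\ref{cor:headon}]
Each head-on annihilation delimits a pyramid. These pyramids correspond to the unplanted tracks of $\Phi$, whether listed as factors or carried by joints. So $\mathcal H$ is the family of label sets of these tracks, and is a function of $\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
a) Almost surely no right-moving particle survives (cf.~\cite{ST}). Indeed, its survival depends only on the particles to its right. If this had positive probability, then ergodicity and symmetry would give, on the full line, a surviving right-moving particle to the left of a surviving left-moving one, which is impossible. On the half-line each particle lies under finitely many annihilating pairs. So the cuts in the proof of Lemma~\ref{lem:blocks}\,d) split the system into finite factors, and this defines its forest.

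Let the $k$th factor end at particle $N$. For $n>N$, the first $k$ factors followed by the factors of $w[N+1,n]$ are in the order required by Lemma~\ref{lem:blocks}\,d). This is clear if the $k$th factor is an L-block. Otherwise $w[N+1,n]$ has no left-moving survivor, since that particle would also survive in the infinite system. Hence the first $k$ factors of $w[1,n]$ are eventually those of the infinite system.

Shuffling $n$ i.i.d.\ lengths does not change their law, and by Theorem~\ref{thm:main} the forest of the shuffled system is independent of $(\ell_1,\dots,\ell_n)$. So the unlabelled forest of $w[1,n]$ has a law that does not depend on $m$, and given it the lengths are i.i.d. Letting $n\to\infty$ gives the same statement for the infinite forest. To build the coupling, sample this forest once and attach independent uniform variables to its edges, to its separating gaps and to the initial distance. For each $m$, turn these variables into lengths by the quantile function of $m$, and invert $\Phi$ factor by factor.

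b) By a) we may take constant lengths, for which unlabelled L-blocks and unlabelled planted tracks are in bijection. The probability that $A<\infty$ and that a given unlabelled planted track occurs is then a product of weights: $\frac{1-p}2$ for each leaf other than the root and $\frac p2$ for each switch, at all levels. Summing over the carried tracks gives each joint a common weight $h$. A switch can be entered from the root by its trunk, its preferred arm or its other arm. In each case its two children are distinguishable and the edge directions are determined. So we obtain an ordered tree with vertex weights $\frac{1-p}2$, $h$ and $\frac{3p}2$ for $0$, $1$ and $2$ children.

The total weight of these trees is $\PP(A<\infty)$, which equals $1$ for $p\le1/4$ by~\cite[Theorem~1]{HST}. Decomposing at the first vertex gives $1=\frac{1-p}2+h+\frac{3p}2$, so $h=\frac12-p$.
\end{proof}

\section{Asymmetric case: the exact extent of skyline universality}\label{sec:asym}

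In this section the velocities are $1,0,-\kappa$, with probabilities $a,p,b$. The collision times are causal, so Lemma~\ref{lem:blocks} applies. Identities related to the case $z=1$ of~\eqref{eq:curve} were obtained by mass transport in~\cite{JL}.

\begin{proof}[Proof of Theorem~\ref{thm:asym}\,a)]
By Lemma~\ref{lem:blocks}\,a), closed words have generating series $H+pz(F+G)$. Put $K=1-H-pz(F+G)$. Lemma~\ref{lem:blocks}\,d) and independence give
\[\frac1{1-z}=\frac1{1-F}\cdot\frac1{K-pz}\cdot\frac1{1-G},\]
that is, $(1-F)(1-G)(K-pz)=1-z$. Particles die in pairs, so $F$ and $G$ are odd series and $K$ is even. Taking even and odd parts,
\[K(1+FG)+pz(F+G)=1,\qquad K(F+G)+pz(1+FG)=z.\]
The first equation gives the formula for $H$, and eliminating $K$ gives~\eqref{eq:curve}. Written as
\[G=-F+pz(F+G)^2+z(1+FG)(1-p-pFG),\]
this determines the coefficients of $G$, and then those of $H$, as polynomials in $p$ and the $p_n$. The probability of a skyline is a product of such coefficients and a power of $p$.
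\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}\,b)]
Give a word the weight $a$ for each right-moving particle, $b$ for each left-moving one and $p/2$ for each static one. For a family $J$ of lengths of even size, let $f(J)$ and $g(J)$ be the total weights of the L-blocks and of the R-blocks whose gaps are the members of $J$, in any order. Thus, for odd $n$,
\begin{equation}\label{eq:pnf}
p_n=\frac{\EE f(\ell_2,\dots,\ell_n)}{(n-1)!}.
\end{equation}
We have $p_1=b$. If $\kappa=1$ and $|J|=2$, listing the words gives
\begin{equation}\label{eq:three}
f(J)=2b^2(a+p)+abp,\qquad g(J)=2a^2(b+p)+abp.
\end{equation}
This proves the assertion for $n<n_0$.

By Lemma~\ref{lem:blocks}, $f$ and $g$ depend on the lengths only through the comparisons in $(*)$ and its mirror version. These compare $\kappa\sum I$ with $\sum I'$, for disjoint nonempty subfamilies $I$ and $I'$ lying to the left and to the right of a static particle. So $f$ and $g$ are step functions of each length. We shall use their jumps.

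\textit{Step 1: computing a jump.} Call $J$ \emph{free} if its members are linearly independent over the countable field $\mathbb Q(\kappa)$. For a free family of odd size, set $x_J=\kappa^{-1}\sum J$ and
\[D(J)=\sum_{y\in J}\bigl(af(J\setminus y)-\mathbf 1_{\{\kappa=1\}}\,bg(J\setminus y)\bigr).\]
In the family $J\cup\{x\}$ with $x=x_J$, the only tied comparisons are $(I,I')=(\{x\},J)$ and, if $\kappa=1$, $(I,I')=(J,\{x\})$. They involve all the gaps, so they only affect entire words $R\,e\,s\,e'\Lambda$ in which the R-block $R$ or the L-block $\Lambda$ is a single particle. Such a word is an L-block if $s$ is hit first from the left, and an R-block otherwise. Hence, as $x$ increases through $x_J$,
\begin{equation}\label{eq:jump}
f(J\cup\{x\})\text{ jumps by }-pD(J),\qquad g(J\cup\{x\})\text{ jumps by }pD(J).
\end{equation}

\textit{Step 2: nonzero jumps exist.} We construct free families $J_{n_0}\subset J_{n_0+2}\subset\cdots$ with $|J_k|=k-2$ and $D(J_k)\ne0$. If $\kappa\ne1$ any choice works, since $f>0$. If $\kappa=1$, then~\eqref{eq:three} gives $D(J)=3abp(b-a)\neq0$ for $|J|=3$. Given a free $J$ with $D(J)\neq0$, choose $y$ such that $J\cup\{y\}$ is free. In the sum defining $D(J\cup\{x,y\})$, only the term omitting $y$ can jump at $x=x_J$, because a tie involving $x_J$ must use every member of $J$. By~\eqref{eq:jump}, the jump is $-(a+b)pD(J)\neq0$. So $D(J\cup\{x,y\})\neq0$ for all $x$ in some interval, and we choose $x$ there with $J\cup\{x,y\}$ free.

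\textit{Step 3: perturbing the law.} Let $m_0$ be uniform on $J_N$. For odd $n\in[n_0,N]$, put
\[h_n(x)=\EE f(x,\ell_1,\dots,\ell_{n-2}),\]
where the $\ell_i$ are i.i.d.\ with law $m_0$. By freeness, a tie involving $x=x_{J_k}$ requires all $k-2$ members of $J_k$ to appear among the $\ell_i$. Hence $h_n$ has no jump at $x_{J_k}$ if $n<k$. If $n=k$, its jump is a positive multiple of $-pD(J_k)$.

Let $\nu_k=\delta_{x_{J_k}+\eta}-\delta_{x_{J_k}-\eta}$, with $\eta>0$ small. The matrix $(\int h_n\,d\nu_k)$, indexed by odd $n,k\in[n_0,N]$, is then triangular and invertible. By~\eqref{eq:pnf}, up to positive factors on its rows, it is the Jacobian at $u=0$ of the polynomial map
\[u\longmapsto\Bigl(p_n\bigl(m_0+\textstyle\sum_ku_k\nu_k\bigr)\Bigr)_n.\]
The Jacobian remains invertible if we replace $m_0$ by a nearby finitely supported law that charges all the points $x_{J_k}\pm\eta$. Small $u$ then give probability measures, and the inverse function theorem concludes the proof.
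\end{proof}

\begin{remark}
Theorem~5\,a) in the arXiv version of~\cite{HT} asserts that $x_n$ is independent of the skyline also when $\kappa=1$ and $a\neq b$. This part of the statement cannot hold for general $m$. Indeed, blocks of at most four particles have total weights that do not depend on the lengths, so the reasoning of Step~1 gives
\[f(4,1,1,1)-f(1,1,1,1)=3abp^2(a-b)\ne0.\]
For $m=\frac12(\delta_1+\delta_4)$, it follows that $\PP(A=5\mid x_5=8)\neq\PP(A=5\mid x_5=5)$. The symmetric case is unaffected.
\end{remark}

\section{Monotonicity of the law of \texorpdfstring{$A$}{A} in \texorpdfstring{$p$}{p}}\label{sec:mono}

We return to the symmetric model. With $F=G$, equation~\eqref{eq:curve} becomes the quartic equation of~\cite[Theorem~2]{HST}:
\[F=\frac z2\,\varphi(F^2),\qquad\varphi(y)=1+y-p(1-y)^2=(1-p)+(1+2p)y-py^2.\]
Lagrange inversion gives
\begin{equation}\label{eq:lagrange}
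p_{2j+1}=\frac{[y^j]\,\varphi^{2j+1}}{(2j+1)2^{2j+1}}.
\end{equation}
Although $\varphi$ has a negative coefficient, the first coefficients of its powers are well behaved.

\begin{lemma}\label{lem:coef}
Let $0\le p<1$ and $c_k=[y^k]\varphi^N$. Then $0<c_0<c_1<\dots<c_{\lfloor N/2\rfloor}$.
\end{lemma}

\begin{proof}
Set $c_{-1}=0$. Comparing coefficients in $\varphi\,(\varphi^N)'=N\varphi'\varphi^N$ gives
\[(1-p)(k+1)c_{k+1}=(1+2p)(N-k)c_k-p(2N-k+1)c_{k-1},\]
or equivalently
\[(1-p)(k+1)(c_{k+1}-c_k)=(N-2k-1)c_k+p(2N-k+1)(c_k-c_{k-1}).\]
Since $c_0=(1-p)^N>0$, the claim follows by induction on $k$ as long as $2k+2\le N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
By continuity we may assume $p<1$. We begin with c). Let $n=2j+1\geq3$ and
\[\chi(y)=\frac{\varphi((1-p)^2y)}{1-p}=1+(1+2p)(1-p)y-p(1-p)^3y^2.\]
By~\eqref{eq:lagrange}, $\frac2{1-p}p_n=n^{-1}4^{-j}[y^j]\chi^n$. Moreover $\partial_p\chi=(1-4p)\bigl(y-(1-p)^2y^2\bigr)$. With $c_k=[y^k]\varphi^{2j}$ we have $[y^k]\chi^{2j}=(1-p)^{2k-2j}c_k$, and so
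\[\frac{d}{dp}\Bigl(\frac{2p_n}{1-p}\Bigr)=\frac{(1-4p)(c_{j-1}-c_{j-2})}{4^j(1-p)^2}.\]
By Lemma~\ref{lem:coef}, this has the sign of $1-4p$, which proves c). Part a) follows on multiplying by $\frac{1-p}2$, the case $n=1$ being clear.

For b), it suffices to treat $n=2j+1$, since $p_n=0$ for even $n$. Put $\rho=\varphi^2/(4y)$. As $\partial_p\varphi=-(1-y)^2$, formula~\eqref{eq:lagrange} gives
\[\frac d{dp}\PP(A\le2j+1)=-\frac12\,[y^0]\,(1-y)^2\sum_{i=0}^j\rho^i.\]
Expanding both sides shows that
\[\varphi^2-4y=(1-y)^2Q(y),\qquad Q(y)=\bigl((1-\sqrt p)^2-py\bigr)\bigl((1+\sqrt p)^2-py\bigr).\]
Hence $(1-y)^2\sum_{i\le j}\rho^i=4y(\rho^{j+1}-1)/Q$ as Laurent series in $y$. Since $4y/Q$ has no constant term,
\[\frac d{dp}\PP(A\le2j+1)=-\frac1{2^{2j+1}}\,[y^j]\,\frac{\varphi^{2j+2}}Q.\]
The series $1/Q$ has nonnegative coefficients and a positive constant term. By Lemma~\ref{lem:coef}, the coefficients of $\varphi^{2j+2}$ up to degree $j$ are positive. The derivative is therefore negative.
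\end{proof}

\end{document}
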